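\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\largewedge}{\mbox{\Large $\wedge$}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\mm{\mathcal{M}}
\def\cc{\mathcal{C}}
\def\jj{\mathcal{J}}
\def\oo{\mathcal{O}}
\def\hh{\mathcal{H}}
\def\deldelbar{\partial \overline{\partial}}

\numberwithin{equation}{section}

\begin{document}

\title[Fiber integrals and canonical $2$-forms]{Fiber integrals and canonical $2$-forms on the universal Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong has lifted three cohomological relations of Morita to identities between $2$-forms on the universal Riemann surface and its square. They involve the Abel-Jacobi map, the pointed harmonic volume, the Arakelov metric and Kawazumi's invariant $a_g$. We give a short proof of all three identities, based on Stokes's theorem, the Poincar\'e-Lelong formula and harmonic $1$-forms on a Riemann surface. It requires no Deligne pairing, no Poincar\'e bundle and no comparison of the harmonic volume with the Ceresa cycle.
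\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction} \label{intro}

Fix $g \geq 2$. We write $p \colon \cc_g \to \mm_g$ for the universal compact Riemann surface of genus $g$, and $\cc_g^n$ for its $n$-th fiber power. The first homology groups of the fibers form a local system $\hh_\zz$ with intersection pairing $M$. On the torus bundles $\jj = \hh_\rr/\hh_\zz$ and $\jj_1 = \largewedge^3 \hh_\rr / \largewedge^3 \hh_\zz$ this pairing determines parallel $2$-forms $\omega_0$ and $\omega_1$. We pull them back along three maps:
\[ \kappa(C,x) = [(2g-2)x-K_C] \, , \qquad \delta(C,x,y) = [y-x] \, , \]
with values in $\jj$, and the pointed harmonic volume $I$ of B.~Harris \cite{harris} and M.~Pulte \cite{pu}. The cohomology classes of these pullbacks were computed by S.~Morita \cite{mo1} \cite{mo2} \cite{mo3}.

Arakelov theory provides a second supply of $2$-forms. Let $h$ be the first Chern form of the line bundle $\oo(\Delta)$ of the diagonal in $\cc_g^2$, metrized by the Arakelov Green's function $G$. Its restriction $e^A = h|_\Delta$ is a Chern form of the relative tangent bundle, and we set $e_1^A = \int_p (e^A)^2$. Let $a_g \colon \mm_g \to \rr$ be the invariant of N.~Kawazumi \cite{kaw}, whose definition is recalled in Section \ref{green}. The two kinds of forms are related by the following theorem of R.~de Jong.

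\begin{thm} \label{main} (de Jong, \cite[Theorem 1.4]{dj}) With $p_1,p_2 \colon \cc_g^2 \to \cc_g$ the two projections, one has
\begin{itemize}
\item[(K1)] $2\,\kappa^* \omega_0 = -2g(2g-2) \, e^A - e_1^A$ \quad on $\cc_g$,
\item[(K2)] $12\,I^* \omega_1 = -6g \, e^A + e_1^A -2\sqrt{-1}\,\deldelbar \,a_g$ \quad on $\cc_g$,
\item[(K3)] $2\,\delta^*\omega_0 = 2\,h - p_1^* e^A - p_2^* e^A$ \quad on $\cc_g^2$.
\end{itemize}
\end{thm}

Passing to real cohomology gives Morita's relations. The theorem also implies Kawazumi's two formulas \cite[Theorems 0.1, 0.2]{kaw} for $\deldelbar\,a_g$, as is explained in \cite{dj}.

Kawazumi obtained his formulas by varying the complex structure with Beltrami differentials and using the harmonic Magnus expansion. A direct variational computation of $\deldelbar\,a_g$ is also found in \cite[Section~4]{dgpr}. The proof of Theorem \ref{main} in \cite{dj} rests on the metrized Deligne pairing and on the curvature of the Poincar\'e bundle in families. For (K2) it further needs Griffiths's Abel-Jacobi map, Pulte's theorem relating $I$ to the Ceresa cycle, and the expansion of the cube of a sum of four Chern forms, modeled on a calculation of S.~Zhang \cite{zh}. The later generalization of (K1) and (K3) by de Jong and S.~van der Lugt \cite[Theorem~A]{djl} again goes through the Deligne pairing and the Poincar\'e bundle.

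Our aim is to prove Theorem \ref{main} without these tools. Put $\theta = d\delta$. This is a closed $\hh_\rr$-valued $1$-form, harmonic on the fibers, and we contract two copies of it to a $2$-form $\Psi = M(\theta(y) \wedge \theta(z))$ on $\cc_g^3$. The main step is the identity
\begin{equation} \label{key}
\Psi(y,z) = h(x,y) + h(x,z) - h(y,z) - e^A(x) \, .
\end{equation}
It holds because a closed $(1,1)$-form that vanishes on the fibers and is orthogonal to $\theta$ must come from the base. Putting $z=y$ gives (K3). Stokes's theorem expresses $d\kappa$ and $dI$ as fiber integrals of $\theta$, the latter straight from the definition of $I$. Then (K1) and (K2) follow by substituting (\ref{key}) into a fiber integral. For (K2) we write $a_g$ in terms of $\Psi^2$ rather than $h^2$, so that no cube has to be expanded.

Several of the intermediate formulas are known. Identities (\ref{key}) and (\ref{cube}) occur in \cite[Section~9]{dj}, where they are derived from the tools listed above, and (\ref{square}) is in \cite[Remark~7.1]{dj}. Our formula for $dI$ is stated, up to conventions, in \cite[Remark~9.2]{dj}. It refines a cohomological result of Kawazumi and Morita \cite{km}, and the study of $dI$ goes back to \cite{harris}. Lemma \ref{reproduce}(b) is proved for Chern forms in \cite[Section~5]{djl} by means of the Deligne pairing. Lemma \ref{mixed}(a) is a standard fact on fiber bundles. What we contribute is the direct route to these formulas and the shorter deduction of (K2). None of them is assumed below.

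We take for granted only classical material: Hodge theory on a compact Riemann surface and its smooth dependence on parameters, basic properties of periods and of the canonical system, and the Poincar\'e-Lelong formula (\ref{PL}). See \cite{gh}, and \cite{ar} for the function $G$. \\

\emph{Conventions.---} The theorem is local on $\mm_g$, so we work over a small ball in Teichm\"uller space without changing the notation. Points of $\cc_g^3$ are written $(x,y,z)$. Arguments of a form indicate pullback: $h(x,z)$ is the pullback of $h$ along $(x,y,z) \mapsto (x,z)$, and $h(x,x)=e^A(x)$. From now on we abbreviate $e^A$ to $e$, and we often omit the sign $\wedge$.

The symbol $\int_z$ means integration along the fibers of the projection that forgets $z$; we call these the $z$-fibers. As they have even dimension, $\int_z$ commutes with $d$, $\partial$, $\overline{\partial}$ and with multiplication by forms from the base, without signs. We put $d^c = (\overline{\partial}-\partial)/(2\pi\sqrt{-1})$, so that $dd^c = \deldelbar/(\pi\sqrt{-1})$. For a nonzero holomorphic section $t$ of a hermitian line bundle $L$, the Poincar\'e-Lelong formula is the equality of currents
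\begin{equation} \label{PL}
dd^c \log \|t\| = c_1(L) - [\operatorname{div} t] \, .
\end{equation}

\section{The Abel-Jacobi map and the form $\Psi$} \label{abeljacobi}

Choose a symplectic frame $(\ell_1,\ldots,\ell_{2g})$ of $\hh_\zz$, with dual frame $(\lambda^1,\ldots,\lambda^{2g})$. The matrix $M_{ab}=M(\ell_a,\ell_b)$ is antisymmetric with square $-1$. Sums run over all repeated indices. A section $s$ of $\jj$ has coordinates $s^a = \langle s,\lambda^a\rangle$ in $\rr/\zz$, and a section $s$ of $\jj_1$ has coordinates $s^{abc} = \langle s, \lambda^a \wedge \lambda^b \wedge \lambda^c \rangle$. The form $\omega_0$ is given by $M$, and $\omega_1$ by the pairing $(u_1 \wedge u_2 \wedge u_3, v_1 \wedge v_2 \wedge v_3) \mapsto \det M(u_i,v_j)$. In coordinates this says
\begin{equation} \label{omegas}
2\,s^*\omega_0 = \sum M_{ab} \, ds^a \, ds^b \, , \qquad
12\,s^*\omega_1 = \sum M_{aa'}M_{bb'}M_{cc'} \, ds^{abc} \, ds^{a'b'c'} \, .
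\end{equation}

Let $\theta^a(y) = d\delta^a(x,y)$; the base point $x$ is left out of the notation. This is a closed $1$-form on $\cc_g^2$, and $\theta^a(x)=0$ since $\delta$ vanishes on the diagonal. By the definition of the Abel-Jacobi map, $\theta^a(y)$ restricts on each $y$-fiber $C$ to the harmonic form with class $\lambda^a$. Hence $\int_y \theta^a(y)\,\theta^b(y) = M_{ab}$. The Arakelov volume form of $C$ is
\[ \mu = \frac{1}{2g} \sum M_{ab} \, \theta^a \, \theta^b \big|_C \, , \qquad \int_C \mu = 1 \, . \]
On $\cc_g^3$ we define
\[ \Psi = \Psi(y,z) = \sum M_{ab} \, \theta^a(y) \, \theta^b(z) \, . \]
This form is closed and symmetric in $y,z$. It restricts to zero on the $y$-fibers and on the $z$-fibers, and $\Psi(y,x)=0$. Moreover $\Psi(y,y) = 2\,\delta^*\omega_0$, which restricts to $2g\,\mu$ on the $y$-fibers.

\begin{lem} \label{Psi} The form $\Psi$ has type $(1,1)$, and
\[ \int_z \Psi \, \theta^c(z) = -\theta^c(y) \, , \qquad \int_z \Psi^2 = -\Psi(y,y) \, . \]
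\end{lem}
\begin{proof} The first integral is $\sum M_{ab}M_{bc}\,\theta^a(y) = -\theta^c(y)$. The second is therefore $\sum M_{ab}\,\theta^a(y) \int_z \theta^b(z)\,\Psi = -\Psi(y,y)$.

To find the type, write the real coordinates $\lambda^a$ on $\jj$ as two column vectors $u,v$ of length $g$, and let $\tau$ be the period matrix. Then $\tau$ and $w = u+\tau v$ are holomorphic, so $\xi = du + \tau\,dv = dw - (d\tau)\,v$ has type $(1,0)$. As $\tau$ is symmetric,
\[ \omega_0 = {}^t du \wedge dv = \tfrac{\sqrt{-1}}{2} \, {}^t\xi \wedge (\operatorname{Im}\tau)^{-1} \, \overline{\xi} \, , \]
which has type $(1,1)$. Since $\delta$ is holomorphic, $\delta^*\omega_0$ has type $(1,1)$ too. Finally $\delta(y,z) = \delta(x,z)-\delta(x,y)$ gives
$\Psi = (\delta^*\omega_0)(x,y) + (\delta^*\omega_0)(x,z) - (\delta^*\omega_0)(y,z)$.
\end{proof}

\section{The Green's function and the invariant $a_g$} \label{green}

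On a fiber $C$, the Arakelov Green's function is determined by
\begin{equation} \label{G}
dd^c \log G(y,\cdot) = \mu - [y] \, , \qquad \int_C \log G(y,\cdot)\,\mu = 0 \, .
\end{equation}
It is symmetric, and $\|1\| = G$ defines the smooth metric on $\oo(\Delta)$ whose Chern form is $h$. Thus $h(y,z)$ is a symmetric closed $(1,1)$-form that restricts to $\mu$ on the $z$-fibers. By adjunction, $-e$ is a Chern form of the relative canonical bundle.

The Green operator of $\mu$ is $\Phi(\Omega)(y) = \frac{1}{2\pi}\int_z \log G(y,z)\,\Omega(z)$. Kawazumi's invariant is defined \cite[Definition~4.1]{dj} by
\[ a_g(C) = \sum M_{ab}M_{cd} \int_C \theta^a \, \Phi(\theta^b \theta^c) \, \theta^d \, . \]
Inserting the formula for $\Phi$, we recognize the integrand as $\log G(y,z)\,\Psi(y,z)\,\Psi(z,y)$ divided by $2\pi$. Hence, as functions on $\cc_g$,
\begin{equation} \label{ag}
2\pi\,a_g = \int_y \int_z \log G(y,z) \, \Psi^2 \, .
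\end{equation}

\begin{remark} Let $\psi_1,\ldots,\psi_g$ be holomorphic $1$-forms on $C$ that are orthonormal for the inner product $\sqrt{-1}\int_C \psi \, \bar{\psi}'$. The real and imaginary parts of the $\sqrt{2}\,\psi_j$ form a real symplectic basis. So on $C \times C$ we have $\Psi = \sqrt{-1}\sum_j (\psi_j(y)\bar{\psi}_j(z) + \psi_j(z)\bar{\psi}_j(y))$, and (\ref{ag}) becomes
\[ a_g(C) = - \sum_{i,j} \int_C \left( \psi_i \bar{\psi}_j \, \Phi(\bar{\psi}_i \psi_j) + \bar{\psi}_i \psi_j \, \Phi(\psi_i \bar{\psi}_j) \right) . \]
This is \cite[(1.1)]{dj}. The inner product printed in \cite[Section~4]{dj} has an extra factor $1/2$, which would multiply this sum by $4$. The normalization given here is the one that agrees with the definition above, and with formula (5.3) and Proposition~5.1 of \cite{dj}, on which the proof of (K2) there is based.
\end{remark}

\section{Two lemmas on fiber integrals} \label{lemmas}

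In this section $\pi \colon X \to S$ is a holomorphic family of compact connected Riemann surfaces of genus $g$. The first lemma says that Chern forms act like Dirac currents when they are integrated against suitable forms.

\begin{lem} \label{reproduce}
\emph{(a)} Let $L$ be a hermitian line bundle on $X$, with a holomorphic section $t$ whose divisor is a sum of disjoint sections $s_i$ of $\pi$. If $\theta$ is a closed $1$-form on $X$ that is harmonic on the fibers, then
\[ \int_\pi c_1(L) \, \theta = \sum_i s_i^* \theta \, . \]
\emph{(b)} Let $s$ be a holomorphic section of $\pi$. If $\alpha$ is a closed $(1,1)$-form on $X$ that is a constant multiple of $\mu$ on each fiber, then
\[ \int_\pi h(s,\cdot) \, \alpha = s^*\alpha \, . \]
\end{lem}
\begin{proof} (a) Put $f = \log\|t\|$. By (\ref{PL}), the difference of the two sides is $d \int_\pi d^c f \wedge \theta$. The form $d^c f$ has only first order poles along the $s_i$. So $\int_\pi d^c f \wedge \theta$ is the function whose values are the convergent integrals $\int_C d^c f \wedge \theta$ over the fibers $C$. On $C$ we have $\partial\theta = \overline{\partial}\theta = 0$, so $d^c f \wedge \theta = d^c(f\theta)$ as currents, and the integral vanishes by Stokes's theorem.

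(b) Since $\partial\alpha=\overline{\partial}\alpha=0$, formula (\ref{PL}) shows that the difference of the two sides is $dd^c \int_\pi \log G(s,\cdot)\,\alpha$. The integral is identically zero by (\ref{G}).
\end{proof}

Next let $\beta$ be a closed real $2$-form on $X$ that restricts to zero on every fiber. Let $v$ be a real or complex tangent vector of $S$ at a point with fiber $C$. Choose a smooth lift $\tilde{v}$ of $v$ along $C$ and put
\[ \beta_v = (\iota_{\tilde{v}} \beta)|_C \, . \]
Two lifts differ by a vector field tangent to $C$, so $\beta_v$ does not depend on the choice.

\begin{lem} \label{mixed}
\emph{(a)} The $1$-form $\beta_v$ is closed, and $\iota_v \int_\pi \beta\,\theta = \int_C \beta_v \, \theta$ for every $1$-form $\theta$ on $X$.

\emph{(b)} Suppose that $\beta$ has type $(1,1)$, and that $\int_\pi \beta\,\theta^c = 0$ for closed $1$-forms $\theta^1,\ldots,\theta^{2g}$ that span the first cohomology of each fiber. Then $\beta$ is the pullback of a form on $S$.
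\end{lem}
\begin{proof} (a) Trivialize $X$ smoothly near $C$ and take $\tilde{v}$ constant. By Cartan's formula, $d\beta_v$ is the derivative in the direction $v$ of the restriction of $\beta$ to the fibers, which is zero. For the second claim, note that $\iota_{\tilde{v}}(\beta\,\theta)|_C = \beta_v\,\theta$ because $\beta|_C=0$.

(b) Take $v$ and $\tilde{v}$ of type $(1,0)$, so that $\beta_v$ has type $(0,1)$. By (a) and Poincar\'e duality, $\beta_v = df$ for a function $f$ on $C$. Then $\partial f=0$, so $f$ is constant and $\beta_v=0$. By conjugation, $\beta_v=0$ for all $v$. This means that $\iota_w \beta = 0$ for every vector $w$ tangent to a fiber. A closed form with this property descends to $S$, as the fibers are connected.
\end{proof}

\section{Proofs of (K3) and (K1)} \label{K3K1}

\begin{prop} \label{keyprop} Identity \emph{(\ref{key})} holds on $\cc_g^3$.
\end{prop}
\begin{proof} The closed $(1,1)$-form
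\[ \beta = \Psi(y,z) + h(y,z) - h(x,z) \]
restricts to $0+\mu-\mu=0$ on the $z$-fibers. Lemma \ref{Psi}, together with Lemma \ref{reproduce}(a) for the sections $z=y$ and $z=x$, gives
\[ \int_z \beta \, \theta^c(z) = -\theta^c(y) + \theta^c(y) - \theta^c(x) = 0 \, . \]
By Lemma \ref{mixed}(b), $\beta$ is pulled back from the space of pairs $(x,y)$. We may therefore compute it on the section $z=x$, where it equals $h(x,y)-e(x)$.
\end{proof}

\begin{proof}[Proof of (K3)] Put $z=y$ in (\ref{key}):
\begin{equation} \label{diag}
2\,\delta^*\omega_0 = \Psi(y,y) = 2\,h(x,y) - e(x) - e(y) \, .
\end{equation}
This is the claim.
\end{proof}

Restricting (\ref{diag}) to a $y$-fiber shows that $e(y)$ equals $(2-2g)\mu$ there. So Lemma \ref{reproduce}(b) applies to $e$, and it also applies to $\Psi(y,y)$. We obtain the following table of integrals:
\begin{equation} \label{table}
\begin{aligned}
\int_y e(y) &= 2-2g \, , & \qquad \int_y h(x,y)\,e(y) &= e(x) \, , \\
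\int_y \Psi(y,y) &= 2g \, , & \int_y h(x,y)\,\Psi(y,y) &= \Psi(x,x) = 0 \, .
\end{aligned}
\end{equation}

\begin{proof}[Proof of (K1)] The canonical system has no base points, so a general holomorphic $1$-form on a given fiber has simple zeros. Extend such a form holomorphically to the nearby fibers. Its zeros are then disjoint sections $s_1,\ldots,s_{2g-2}$, and $\kappa(x) = -\sum_i \delta(x,s_i)$. Lemma \ref{reproduce}(a) for the relative canonical bundle yields
\[ d\kappa^a = -\sum_i \theta^a(s_i) = \int_y e(y)\,\theta^a(y) \, . \]
By (\ref{omegas}), (\ref{key}) and (\ref{table}) we conclude that
\[ \begin{split}
2\,\kappa^*\omega_0 &= \int_y\int_z \Psi \, e(y)\,e(z) \\
&= \int_y\int_z \big( h(x,y)+h(x,z)-h(y,z)-e(x) \big) \, e(y)\,e(z) \\
&= 2(2-2g)\,e - e_1^A - (2-2g)^2\,e \, .
\end{split} \]
The last line equals $-2g(2g-2)\,e - e_1^A$.
\end{proof}

\section{The first variation of the harmonic volume} \label{harmonic}

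We use the definition of $I$ by iterated integrals, as in \cite{harris}, \cite{pu} and \cite[Section~8]{dj}. Let $(C,x)$ be a pointed surface, let $H^* = H^1(C,\zz)$, and let $K \subset H^* \otimes H^*$ be the kernel of the cup product. For $k = \sum k_{ab}\,\lambda^a \otimes \lambda^b \in K$, the $2$-form $\sum k_{ab}\,\theta^a\theta^b$ is exact on $C$. Hence there is a unique $1$-form $\eta$ on $C$, orthogonal to the closed forms, with
\[ \sum k_{ab}\,\theta^a\theta^b + d\eta = 0 \, . \]
Orthogonality to the closed form $*\theta^c$ means that $\int_C \eta\,\theta^c=0$. Let $\gamma$ be a loop based at $x$ that is Poincar\'e dual to $\lambda^c$, so that $\int_\gamma \alpha = \int_C \alpha\,\theta^c$ for closed $\alpha$. Let $f^a$ be the primitive of $\theta^a$ along $\gamma$ that vanishes at the starting point. Then
\[ I(k \otimes \lambda^c) = \int_\gamma \Big( \sum k_{ab}\,f^a\theta^b + \eta \Big) \in \rr/\zz \, . \]
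The opposite convention for Poincar\'e duality changes $I$ into $-I$, and has no effect on $I^*\omega_1$.

Among any three members of a symplectic basis, two have cup product zero. So the wedge product $K \otimes H^* \to \largewedge^3 H^*$ is onto, and its dual embeds the fiber of $\jj_1$ in the torus $\mathrm{Hom}(K \otimes H^*,\rr/\zz)$. The form $I^*\omega_1$ is taken with respect to this embedding, and by (\ref{omegas}) it depends only on $dI$.

\begin{prop} \label{dI} The form $dI$ takes values in $\largewedge^3\hh_\rr$, and its coordinates are
\[ dI^{abc} = \int_y \theta^a(y)\,\theta^b(y)\,\theta^c(y) \, . \]
\end{prop}
\begin{proof} Let $S$ be a small ball in $\cc_g$, and let $X \to S$ be the family of $y$-fibers. Choose a smooth trivialization $X \cong C \times S$ in which the section $y=x$ is constant. The forms $\eta$ on the fibers vary smoothly. We regard them as one $1$-form $\eta$ on $X$ that vanishes on the $S$-directions. Then $\eta$ and the $\theta^a$ all pull back to zero along $y=x$, and
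\[ \beta = \sum k_{ab}\,\theta^a\theta^b + d\eta \]
is a closed $2$-form on $X$ that restricts to zero on every fiber.

Pull these forms back along $\gamma \times \mathrm{id} \colon [0,1] \times S \to X$. There the closed form $\theta^a$ has a primitive $f^a$ that vanishes on $\{0\} \times S$. The $1$-form $\zeta = \sum k_{ab}\,f^a\theta^b + \eta$ satisfies $d\zeta=\beta$ and restricts to zero on $\{0,1\} \times S$. Its integral over $[0,1]$ is the function $I(k \otimes \lambda^c)$ on $S$. We differentiate this function along a tangent vector $v$ of $S$. Cartan's formula and Lemma \ref{mixed}(a) give
\[ \iota_v \, dI(k \otimes \lambda^c) = \int_{[0,1]} \big( \iota_v d\zeta + d\iota_v\zeta \big) = \int_\gamma \beta_v = \int_C \beta_v\,\theta^c = \iota_v \int_y \beta\,\theta^c \, . \]
Since $\int_y d\eta \wedge \theta^c = d\int_y \eta\,\theta^c = 0$, we find
\[ dI(k \otimes \lambda^c) = \sum k_{ab} \int_y \theta^a\theta^b\theta^c \, . \]
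The integrals on the right are alternating in $a,b,c$, and the proposition follows.
\end{proof}

Now insert Proposition \ref{dI} in (\ref{omegas}). To reorder
\[ \theta^a(y)\,\theta^b(y)\,\theta^c(y)\,\theta^{a'}(z)\,\theta^{b'}(z)\,\theta^{c'}(z) \]
into the three pairs $\theta^a(y)\theta^{a'}(z)$, $\theta^b(y)\theta^{b'}(z)$, $\theta^c(y)\theta^{c'}(z)$ takes three transpositions. Therefore
\begin{equation} \label{cube}
12\,I^*\omega_1 = -\int_y\int_z \Psi^3 \, .
\end{equation}

\section{Proof of (K2)} \label{K2}

\begin{proof}[Proof of (K2)] Apply $dd^c$ to (\ref{ag}). As $\Psi$ is closed and of type $(1,1)$, formula (\ref{PL}) for the divisor $y=z$ gives
\begin{equation} \label{levi}
-2\sqrt{-1}\,\deldelbar\,a_g = \int_y\int_z h(y,z)\,\Psi^2 - \int_y \Psi(y,y)^2 \, .
\end{equation}

In the first term we substitute $h(y,z) = h(x,y)+h(x,z)-e(x)-\Psi$. By Lemma \ref{Psi} we have $\int_z \Psi^2 = -\Psi(y,y)$. So (\ref{table}) shows that $h(x,y)$ contributes $0$ and that $-e(x)$ contributes $2g\,e$. By symmetry $h(x,z)$ contributes $0$ as well. With (\ref{cube}) we get
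\[ \int_y\int_z h(y,z)\,\Psi^2 = 2g\,e + 12\,I^*\omega_1 \, . \]

In the second term we use (\ref{diag}) and (\ref{table}), first for one factor and then for the other:
\begin{equation} \label{square}
\begin{split}
\int_y \Psi(y,y)^2 &= -2g\,e - \int_y \Psi(y,y)\,e(y) \\
&= -2g\,e - \big( 2\,e - (2-2g)\,e - e_1^A \big) = -4g\,e + e_1^A \, .
\end{split}
\end{equation}
Thus (\ref{levi}) reads
\[ -2\sqrt{-1}\,\deldelbar\,a_g = 12\,I^*\omega_1 + 6g\,e - e_1^A \, . \]
This is (K2), and the proof of Theorem \ref{main} is complete.
\end{proof}

\end{document}
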